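# The optimal hybrid entropy inequality for $C^1$ diffeomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saghin bounded the metric entropy of a $C^1$ partially hyperbolic diffeomorphism by the integrated unstable volume growth plus a term involving the largest center-stable exponent. We replace this term by a smaller explicit function of the exponents. The new term is optimal for every center spectrum containing both signs, and in general it exceeds the sum of the positive center exponents. We also show that Przytycki's inequality holds for all $C^1$ surface diffeomorphisms and fails for $C^1$ diffeomorphisms in every dimension at least four.

## 1. Introduction

Let $f$ be a $C^1$ diffeomorphism of a closed Riemannian manifold $M$. Write $\mathfrak m(L)=\|L^{-1}\|^{-1}$, $\|\wedge L\|=\max_{k\ge0}\|\wedge^kL\|$ and $t^+=\max(t,0)$. Birkhoff sums are denoted by $S_n\varphi$, and
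$$B_n(x,r)=\{y: d(f^jx,f^jy)<r\text{ for }0\le j\le n\}.$$
For a continuous invariant bundle $F$, put
$$\overline v(f)=\limsup_{n\to\infty}\frac1n\log\int_M\|\wedge Df^n\|,\qquad \overline v_F(f)=\limsup_{n\to\infty}\frac1n\log\int_M|\det Df^n|_F|.$$
The integrals are with respect to volume. Define $\underline v_F$ in the same way with $\liminf$.

A continuous invariant splitting $E_1\oplus\dots\oplus E_l$ over a compact invariant set is *dominated* if $\|Df^n|_{E_i(x)}\|/\mathfrak m(Df^n|_{E_{i+1}(x)})\to0$ uniformly for each $i<l$. We allow $l=1$.

### Known results

For $C^{1+\alpha}$ diffeomorphisms, Przytycki [P] (see also Newhouse [N]) proved
$$h_{\rm top}(f)\le\overline v(f).\tag{1}$$
Suppose $TM=E^{cs}\oplus E^u$ is dominated, $E^u$ is uniformly expanding, and $\mu$ is ergodic with exponents $\lambda_1\ge\lambda_2\ge\cdots$ on $E^{cs}$. In class $C^{1+\alpha}$, Kozlovski's work [Ko], in the form quoted in [S], gives
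$$h_\mu(f)\le\overline v_{E^u}(f)+\sum_i\lambda_i^+.\tag{2}$$
In class $C^1$, Saghin [S, Theorem 1.1] proved
$$h_\mu(f)\le\overline v_{E^u}(f)+\dim(E^{cs})\,\lambda_1^+.\tag{3}$$

Guo, Liao, Sun and Yang [GLSY] obtained a similar bound for dominated splittings; we rely on the accounts of their result in [YZ, Z2]. Yang and Zang [YZ] proved $h_\mu\le\underline v_F$ when a dominated splitting $E\oplus F$ separates the negative exponents from the nonnegative ones. They also proved (1), with equality, for $C^1$ partially hyperbolic maps whose center has a dominated splitting into lines.

Zang [Z2] notes that (3) holds with $\underline v_{E^u}$. He proves that $\overline v_{E^u}$ is at most the unstable topological entropy, and gives an example where it is smaller. Thus bounds in terms of unstable entropy do not give bounds in terms of $\overline v_{E^u}$. His entropy formula for surfaces [Z1] requires class $C^r$ with $r>1$.

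### New results

For a list $\lambda=(\lambda_1\ge\dots\ge\lambda_c)$, let $\Sigma^+(\lambda)=\sum_i\lambda_i^+$. Call the list *mixed* if $\lambda_1>0>\lambda_c$, and define
$$\Delta(\lambda)=\begin{cases}\dfrac{\lambda_1}{\lambda_1-\lambda_c}\displaystyle\sum_{i=1}^c(\lambda_i-\lambda_c)&\text{if $\lambda$ is mixed},\\[2mm] \Sigma^+(\lambda)&\text{otherwise.}\end{cases}$$
In the mixed case, this replaces $t\mapsto t^+$ by its chord over $[\lambda_c,\lambda_1]$. Hence
$$\Sigma^+(\lambda)\le\Delta(\lambda)\le c\lambda_1^+.$$
The first inequality is strict exactly when $\lambda$ is mixed and takes at least three values. The second is strict unless $\lambda_1\le0$ or all the $\lambda_i$ are equal.

For an invariant bundle $E$, let $\Delta_\mu(E)$ be the value of $\Delta$ on the exponents of $\mu$ in $E$, listed with multiplicity.

**Theorem A.** *Let $f$ be a $C^1$ diffeomorphism and $\mu$ an ergodic measure.*

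*(i) Let $E_1\oplus\dots\oplus E_l$ be a dominated splitting of $TM$ over $\operatorname{supp}\mu$, possibly trivial, and put $\Delta_*=\sum_i\Delta_\mu(E_i)$. For $\mu$-almost every $x$ and every $r>0$,*
$$\limsup_{n\to\infty}-\frac1n\log\operatorname{vol}B_n(x,r)\le\Delta_*.$$

*(ii) Let $TM=E\oplus F$ be dominated, with the exponents of $\mu$ on $F$ nonnegative. Let $E_1\oplus\dots\oplus E_l$ be a dominated splitting of $E$ over $\operatorname{supp}\mu$, possibly trivial. Then*
$$h_\mu(f)\le\underline v_F(f)+\sum_i\Delta_\mu(E_i).$$

The case $l=1$ of (ii) already improves (3). For a partially hyperbolic splitting $E^s\oplus E^c\oplus E^u$ we obtain
$$h_\mu(f)\le\underline v_{E^u}(f)+\Delta_\mu(E^c).\tag{4}$$
In particular, (2) holds in class $C^1$ whenever $\dim E^c\le2$. The next theorem shows that the last term of (4) cannot be lowered at any mixed list.

**Theorem B.** *For every mixed list $\lambda$ and every $\varepsilon>0$, there are a $C^1$ partially hyperbolic diffeomorphism $f$ with $\dim E^s=\dim E^u=1$ and an ergodic measure $\mu$ with center exponents exactly $\lambda$ such that*
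$$h_\mu(f)>\overline v_{E^u}(f)+\Delta(\lambda)-\varepsilon,\qquad h_\mu(f)>\overline v(f)+\Delta(\lambda)-\Sigma^+(\lambda)-\varepsilon.$$

For example, take $\lambda=(1,0,-1)$. The correction terms in (2), (4) and (3) are then $1$, $3/2$ and $4$. So both (1) and (2) fail in class $C^1$ with three-dimensional center.

**Theorem C.** *(i) Inequality (1) holds for every $C^1$ diffeomorphism of a closed surface.*

*(ii) For every $d\ge4$ and $\varepsilon>0$, some $C^1$ diffeomorphism of a closed $d$-manifold satisfies $h_{\rm top}(f)>1$ and $\overline v(f)\le\varepsilon$.*

We do not decide (1) in dimension three.

The passage from Bowen balls to entropy follows [P, Ko, S]. That a non-Hölder derivative can destroy invariant manifolds in the absence of domination is an idea of Pugh [Pu] and Bonatti–Crovisier–Shinohara [BCS]. Our examples are an explicit quantitative form of it. The proof of C(i) uses Gromov's idea [G] of counting orbits by the volume of the graph of the iterates.

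## 2. Proof of Theorem A

The main point is to prescribe the mixed component of an orbit at an intermediate time.

### Step 1: rates

At most one $E_i$ has mixed exponents. Call it $E^0$, and put $E^0=0$ if there is none. Group the other bundles to obtain a dominated splitting $E^-\oplus E^0\oplus E^+$, with nonpositive exponents on $E^-$ and nonnegative exponents on $E^+$. Let $c=\dim E^0$ and $k=\dim E^+$. Let $\chi^0,\chi^+$ be the sums of the exponents on these two bundles.

For large $N$ and $x\in\operatorname{supp}\mu$, the interval
$$I_N(x)=\big[\,2\|Df^N|_{E^-(x)}\|,\ \tfrac12\mathfrak m(Df^N|_{E^+(x)})\,\big]$$
is nonempty. On a zero bundle we take the norm to be $0$ and the conorm to be $\infty$.

If $E^0\ne0$, let $a$ and $-b$ be its largest and smallest exponents, and put
$$p_N=\tfrac12\mathfrak m(Df^N|_{E^0}),\quad q_N=2\|Df^N|_{E^0}\|,\quad \theta=\frac a{a+b},\quad\kappa=\frac{ab}{a+b}.$$
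If $E^0=0$, put $a=b=\theta=\kappa=0$, and let $p_N=q_N$ be the point of $I_N$ closest to $1$.

In both cases, for large $N$, the functions $p_N,q_N$ are positive and continuous, with values in $I_N$. Also
$$\Delta_*=\chi^++\theta\chi^0+c\kappa.$$

Define
$$e_N=|\log p_N+Nb|+|\log q_N-Na|+\big|\log\|\wedge^kDf^N\|-N\chi^+\big|+\big|\log\|\wedge^{k+c}Df^N\|-N(\chi^++\chi^0)\big|.$$
Oseledets' theorem and bounded convergence give $\int e_N\,d\mu=o(N)$. The Birkhoff limit $e_N^*$ of $e_N$ under $f^N$ has the same integral. By Fatou's lemma, $\liminf_N e_N^*(x)/N=0$ for almost every $x$.

Fix such an $x$, and fix $r,\varepsilon>0$. Choose a large $N$ with $e^{\varepsilon N}\ge2$ such that, writing $x_j=f^{jN}x$,
$$\sum_{j<n}e_N(x_j)\le\varepsilon nN\quad\text{for all large }n.\tag{5}$$
Below, $C$ denotes constants independent of $n$.

Let $t=\lfloor\theta n\rfloor$. Put $\rho_j=p_N(x_j)$ for $j<t$ and $\rho_j=q_N(x_j)$ for $j\ge t$. Define weights by $w_0=1$ and $w_{j+1}=\rho_jw_j$. Since $\theta b=(1-\theta)a=\kappa$, (5) gives, for large $n$,
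$$\max_{j\le n}w_j\le e^{2\varepsilon nN},\qquad w_t\ge e^{-(\kappa+\varepsilon)nN},\qquad w_n\ge e^{-\varepsilon nN}.\tag{6}$$

### Step 2: a boundary value problem

On $T_{x_j}M$ use the norm $|v|=\max(\|v^-\|,\|v^0\|,\|v^+\|)$, which is uniformly equivalent to the Riemannian norm. Let $A_j=Df^N(x_j)$.

The $\rho_j$ are bounded away from zero and $Df^N$ is uniformly continuous. Cutting off the nonlinear part therefore gives $r_0>0$, independent of $j$ and $n$, and $C^1$ maps $G_j:T_{x_j}M\to T_{x_{j+1}}M$ with
$$G_j=\exp_{x_{j+1}}^{-1}\circ f^N\circ\exp_{x_j}\ \text{ on }\{|v|\le r_0\},\qquad \operatorname{Lip}(G_j-A_j)\le\rho_j/4.$$
Decrease $r_0$ so that $|v|\le r_0$ implies $\exp_{x_j}v\in B_N(x_j,r)$ and $\|\wedge^iDG_j(v)\|\le2\|\wedge^iA_j\|$ for all $i$.

For an orbit $v_{j+1}=G_j(v_j)$, define
$$\Psi(v_0)=(v_0^-,v_t^0,v_n^+).$$
We claim that the difference $\delta_j$ of any two orbits satisfies
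$$Q:=\max_{0\le j\le n}\frac{|\delta_j|}{w_j}=\max\left(\frac{\|\delta_0^-\|}{w_0},\frac{\|\delta_t^0\|}{w_t},\frac{\|\delta_n^+\|}{w_n}\right).\tag{7}$$

If $*=-$, or if $*=0$ and $j\ge t$, then $\|A_j|_{E^*}\|\le\rho_j/2$. Hence
$$\|\delta_{j+1}^*\|\le\tfrac34\rho_j|\delta_j|\le\tfrac34Qw_{j+1}.$$
If $*=+$, or if $*=0$ and $j<t$, then $\mathfrak m(A_j|_{E^*})\ge2\rho_j$. Hence
$$2\rho_j\|\delta_j^*\|\le|\delta_{j+1}|+\tfrac14\rho_j|\delta_j|\le\tfrac54Q\rho_jw_j.$$
So, if $Q>0$, only the three components on the right of (7) can attain the maximum. This proves (7).

By (7), $\Psi$ is injective with Lipschitz inverse, so its image is closed. The image is open by invariance of domain. Thus $\Psi$ is onto.

### Step 3: volume

Let $R\subset E^-(x_0)\times E^0(x_t)\times E^+(x_n)$ be the product of the balls about $0$ with radii $\zeta w_0,\zeta w_t,\zeta w_n$, where $\zeta=r_0e^{-2\varepsilon nN}$. Comparing with the zero orbit in (7), every orbit starting in $\Psi^{-1}R$ has $|v_j|\le r_0$ for $j\le n$. Therefore, with $d=\dim M$, (6) gives
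$$\exp_x(\Psi^{-1}R)\subset B_{nN}(x,r),\qquad\operatorname{vol}R\ge C^{-1}e^{-(c\kappa+3d\varepsilon)nN}.$$

Let $\omega^-,\omega^0,\omega^+$ be the volume forms of the three factors, extended to the tangent spaces by the projections. Put $P_1=G_{t-1}\circ\dots\circ G_0$ and $P_2=G_{n-1}\circ\dots\circ G_t$. The pullback of the product volume form by $\Psi$ is
$$\omega^-\wedge P_1^*(\omega^0\wedge P_2^*\omega^+).$$
On $\Psi^{-1}R$, submultiplicativity and (5) give
$$|\det D\Psi|\le C\|\wedge^{k+c}DP_1\|\,\|\wedge^kDP_2\|\le Ce^{(\chi^++\theta\chi^0+2\varepsilon)nN}.$$
Changing variables,
$$\operatorname{vol}B_{nN}(x,r)\ge C^{-1}e^{-(\Delta_*+(3d+2)\varepsilon)nN}.$$
Bowen balls decrease with time and $\varepsilon$ is arbitrary, so (i) follows.

### Step 4: entropy

For (ii), let $\varphi=\log|\det Df|_F|$ and apply (i) to $E_1\oplus\dots\oplus E_l\oplus F$. Here $\Delta_\mu(F)=\int\varphi\,d\mu$.

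Given $\varepsilon>0$, take $r$ so small that $d(x,y)<r$ implies $|\varphi(x)-\varphi(y)|<\varepsilon$. By (i) and Birkhoff's theorem, for all large $n$ the set $Z_n$ of points $x$ with
$$\int_{B_n(x,r)}e^{S_n\varphi}\ge\exp\Big(-n\sum_i\Delta_\mu(E_i)-3\varepsilon n\Big)$$
has measure greater than $1/2$.

Take a maximal $(n,2r)$-separated subset of $Z_n$. Its Bowen balls of radius $r$ are disjoint, and those of radius $2r$ cover $Z_n$. Its cardinality is therefore at least $\mathcal N(n,2r)$, the least number of Bowen balls of radius $2r$ covering a set of measure at least $1/2$. Katok's formula [Ka, Theorem 1.1] states that
$$h_\mu(f)=\lim_{r\to0}\liminf_{n\to\infty}\frac1n\log\mathcal N(n,r).$$
Summing over the disjoint balls, and letting $r\to0$ and then $\varepsilon\to0$, proves (ii). ∎

## 3. A family of examples

Let $A$ be a positive power of $\begin{pmatrix}2&1\\1&1\end{pmatrix}$, acting on $\mathbb T^2$ with entropy $h_0$. Let $T$ be a positive power of $A$, with entropy $H$.

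### 3.1 The base

We use two standard facts about the pressure $P$ of $T$. For continuous $\varphi$,
$$\limsup_{n\to\infty}\frac1n\log\int_{\mathbb T^2}e^{S_n\varphi}\,dz\le P(\varphi)-H,\tag{8}$$
because small Bowen balls have area $O(e^{-nH})$. If continuous functions $\varphi_i$ decrease pointwise to $\varphi:\mathbb T^2\to[-\infty,\infty)$, then
$$P(\varphi_i)\longrightarrow\sup_{\nu\text{ invariant}}\Big(h_\nu(T)+\int\varphi\,d\nu\Big).\tag{9}$$
This follows from the variational principle, since $h_\nu(T)+\int\varphi_i\,d\nu$ is a decreasing sequence of upper semicontinuous functions on a compact space.

**Lemma 1.** *For every $H'\in(0,H)$ there are a periodic orbit $O$, a compact invariant set $K$, and an ergodic measure $\nu$ on $K$ such that $h_\nu(T)>H'$ and every forward orbit in $K$ accumulates on $O$. Moreover, for some $\gamma>0$, the $r$-neighborhood of $K$ has area $O(r^\gamma)$.*

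*Proof.* Take a Markov partition [B] and concatenate the loops of a large length $m$ at one vertex. This gives a continuous finite-to-one map $\pi:\{0,\dots,q-1\}^{\mathbb Z}\to\mathbb T^2$ intertwining the shift with $T^m$, where $\frac1m\log q>H'$.

For a large integer $p$, let $Y$ be the smallest subshift containing all sequences that vanish on
$$\bigcup_{k\ge1}\ \bigcup_{j\ne0}\big(jp^k+\{0,\dots,k-1\}\big).$$
This set has at most $n\sum_kkp^{-k}$ elements in $[1,n]$. Thus $h_{\rm top}(Y)\ge(1-\sum_kkp^{-k})\log q>mH'$. Every word of length $3p^k$ in $Y$ contains $k$ consecutive zeros.

Take $K=\bigcup_{i<m}T^i\pi(Y)$, and let $O$ be the orbit of the image of the zero sequence. Finite-to-one factors preserve entropy, so the variational principle supplies $\nu$.

The only periodic orbit in $K$ is $O$, so $K\ne\mathbb T^2$. Since $T$ is expansive and area is its unique measure of maximal entropy, there is $H''$ with $h_{\rm top}(T|_K)<H''<H$. Then $K$ is covered by $O(e^{2nH''})$ Bowen balls for the times $[-n,n]$, each of diameter $O(e^{-nH})$. Its $e^{-nH}$-neighborhood thus has area $O(e^{-2n(H-H'')})$. ∎

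### 3.2 The local data

Fix $K,O,\nu$ as in Lemma 1. Fix a smooth function $\beta:\mathbb T^2\to[0,2]$ vanishing on an open neighborhood $U$ of $O$, and a mixed list $\lambda$ of length $c$. Put
$$\Lambda=\operatorname{diag}(\lambda_i),\quad a=\lambda_1,\quad b=-\lambda_c,\quad\theta=\frac a{a+b},\quad\kappa=\frac{ab}{a+b},$$
$$\Gamma=2\max(a,b),\qquad\psi_*=7+3\Gamma,\qquad V=100(4\Gamma+2\psi_*).$$
Write $\Sigma^+=\Sigma^+(\lambda)$ and $\Delta=\Delta(\lambda)=c\kappa+\theta\operatorname{tr}\Lambda$. For $s\in\mathbb R^c$, write $x=s_1$ and $y=s_c$, and let $|s|$ be the Euclidean norm. Let $w=e_1+e_c$.

By Lemma 1 and compactness, there are increasing integers $L_k$, $k\ge1$, such that $K$ lies in each of the open sets
$$U_k=\{z:\text{ among }z,Tz,\dots,T^{L_k-1}z\text{ there are }7\cdot2^k\text{ consecutive points in }U\}.$$

Choose a $C^1$ function $\psi:\mathbb T^2\to[0,\psi_*]$ with
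$$\psi|_K=0,\qquad\psi=\psi_*\text{ off }U_1,\qquad\psi\ge C^{-1}\operatorname{dist}(\cdot,K)^2.$$
One obtains it by rescaling and smoothly truncating the square of Whitney's regularized distance to $K$. Let $c_k>0$ be a lower bound for $\psi$ off $U_k$.

Put $Q_k=8e^{3\Gamma L_k}$. Choose $1>\rho_1>\rho_2>\cdots\to0$ with
$$Q_k\rho_k<c_{k+1},\qquad\rho_k\le Q_{k+1}^{-k}.\tag{10}$$

Finally, choose a $C^1$ function $\phi:[0,\infty)\to[0,V]$ with $\phi(0)=\phi'(0)=0$, $0\le\phi'\le6V$, $\phi=V$ on $[1,\infty)$, and
$$\phi(r)\ge2^{-k}r\quad\text{for }\rho_k/2\le r\le3.\tag{11}$$
To construct it, take $\phi'=\vartheta_0+\sum_{k\ge1}2^{1-k}\vartheta_k$. For $k\ge1$, the function $\vartheta_k$ is continuous, takes values in $[0,1]$, is supported in $(0,1)$, and equals $1$ on $[\rho_k/4,1/2]$. The continuous function $0\le\vartheta_0\le5V$ is supported in $(1/4,1/2)$ and makes the total integral equal to $V$.

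### 3.3 The diffeomorphism

Let $M$ be the quotient of $\mathbb T^2\times\mathbb R^c$ by the maps
$$(z,s)\mapsto(z,s+100e_i)\quad(i<c),\qquad(z,s)\mapsto(A^{-1}z,s+100e_c).$$
In orthonormal eigencoordinates $z_+,z_-$ of $A$, with $z_+$ expanding, give $M$ the metric
$$e^{h_0y/50}dz_+^2+e^{-h_0y/50}dz_-^2+|ds|^2.$$
Its volume is $dz\,ds$.

Choose smooth $100$-periodic functions $\eta,\xi$, depending only on $V$, such that:

- $\eta\ge0$, $\eta=1$ on $[-10,10]$, and $\eta$ vanishes exactly at $50$ modulo $100$;
- $\xi=V$ on $[-10,10]$, and $\xi=-100$ near $50$.

Fix a smooth $\chi:\mathbb R^c\to[0,1]$ equal to $1$ near $\{|s|\le3\}$ and to $0$ on $\{|s|\ge4\}$. Define a vector field on $M$, tangent to the $s$-directions, by
$$X=\begin{cases}\chi(s)\big(\beta(z)\Lambda s+\psi(z)w\big)+\phi(|s|)w&\text{on }\mathbb T^2\times\{|s|<5\},\\ V\eta(x)e_1+\xi(x)e_c&\text{elsewhere.}\end{cases}$$
Both expressions equal $Vw$ for $4\le|s|\le5$, and $\phi'(0)=0$, so $X$ is $C^1$. Let $\Phi$ be its time-one map. The map $\widehat T(z,s)=(Tz,s)$ descends to $M$. Our example is
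$$f=\widehat T\circ\Phi.$$

On $K\times\{0\}$ we have $X=0$ and $d\psi=0$. Hence
$$Df=T\oplus e^{\beta(z)\Lambda}\quad\text{on }K\times\{0\}.\tag{12}$$
The measure $\mu=\nu\times\delta_0$ is ergodic with entropy $h_\nu(T)$. The $s$-directions form an invariant bundle $E^c$, on which $\mu$ has exponents $\lambda_i\int\beta\,d\nu$.

The hypersurface $S=\{x=50\}$ is invariant. On it, $X=-100e_c$ and the coordinate derivatives of $X$ vanish. In the orthonormal frame,
$$Df=\operatorname{diag}(e^{H-h_0},e^{-(H-h_0)},1,\dots,1)\quad\text{on }S.\tag{13}$$

On $TM/E^c$, the map $Df^n$ acts as $\operatorname{diag}(J_n,J_n^{-1})$, where
$$J_n=\exp\big(nH+h_0(y_n-y_0)/100\big)$$
and $y_n-y_0$ is the displacement of a lifted orbit.

The quantities $|X|$ and $\|D_sX\|$ have a common bound $C_0\ge1$ that depends **only on $\lambda$**. Thus $\|(Df|_{E^c})^{\pm1}\|\le e^{C_0}$ and $J_1\ge e^{H-C_0h_0}$. Suppose that
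$$H>C_0(h_0+1).\tag{14}$$
Then the graph transform contracts the continuous line fields transverse to $E^c$ in the invariant bundle $E^c\oplus\mathbb R\partial_{z_+}$. Its fixed point is an invariant line field $E^u$, and $|\det Df^n|_{E^u}|$ is uniformly comparable to $J_n$. The same argument for $f^{-1}$ gives $E^s$. So under (14), $E^s\oplus E^c\oplus E^u$ is partially hyperbolic.

## 4. Volume growth of the examples

### 4.1 Orbits that stay near $s=0$

Interpolate orbits of $f$ by flowing along $X$ and applying $\widehat T$ at integer times. Write $z_t=T^{\lfloor t\rfloor}z$. While $|s|\le3$,
$$\dot s=\beta(z_t)\Lambda s+p(t)w,\qquad p(t)=\phi(|s(t)|)+\psi(z_t)\ge0.\tag{15}$$
Let $W_n(z)$ be the set of initial values $s(0)$ for which $|s(t)|\le3$ on $[0,n]$. Put
$$\sigma(t)=\int_0^t\beta(z_u)\,du,\qquad m(t)=3\max\big(e^{-b\sigma(t)},e^{-a(\sigma(n)-\sigma(t))}\big).$$
Thus $\sigma(n)=S_n\beta(z)$. Constants below may depend on $f$ and $\delta$, but not on the orbit or its length.

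**Lemma 2.** *For every $\delta\in(0,1)$ there is $C$ such that, for $s(0)\in W_n(z)$ and all integers $0\le t<n$,*
$$\max\big(\psi(z_t),|s(t)|\big)\le C\,m(t)^{1-\delta}.$$

*Proof.* By (15), $xe^{-a\sigma}$ and $ye^{b\sigma}$ are nondecreasing. Hence, on $[0,n]$,
$$x(u)\le3e^{-a(\sigma(n)-\sigma(u))},\qquad y(u)\ge-3e^{-b\sigma(u)}.\tag{16}$$

We first show that if $z_t\in U_k$ and $t+L_k\le n$, then
$$\max\big(\psi(z_t),|s(t)|\big)\le Q_k\max(m(t),\rho_k).\tag{17}$$
Let $\rho=e^{\Gamma L_k}\max(m(t),\rho_k)$. By (16), $x\le\rho$ and $y\ge-\rho$ on $[t,t+L_k]$. This interval contains an interval $I$ of length $7\cdot2^k$ on which $\dot s=pw$.

On $I$, the number
$$R=\max\big(|y-x|,\ |(s_2,\dots,s_{c-1})|\big)$$
is constant, and
$$-\rho-R\le x\le\rho,\qquad-\rho\le y\le\rho+R,\qquad|s|\ge R/2.$$
If $R\ge\rho$, then $\dot x=p$ and (11) give the contradiction
$$3R\ge2\rho+R\ge\int_Ip\ge7\cdot2^k\cdot2^{-k}R/2=\tfrac72R.$$
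Thus $R<\rho$. At the right endpoint $t'\ge t+1$ of $I$ we therefore have $y(t')\le2\rho$ and $|s(t')|\le3\rho$.

Integrating the equation for $y$ gives
$$\psi(z_t)\le\int_t^{t'}p\le y(t')e^{b(\sigma(t')-\sigma(t))}-y(t)\le3\rho e^{\Gamma L_k}.$$
Variation of constants, backward from $t'$, now gives
$$|s(t)|\le e^{\Gamma L_k}\big(3\rho+3\sqrt2\rho e^{\Gamma L_k}\big)\le8\rho e^{2\Gamma L_k}.$$
This proves (17).

If $m(t)>\rho_1$, the lemma is trivial, since its left side is bounded. Otherwise, choose $k\ge2$ with $\rho_k<m(t)\le\rho_{k-1}$. By (10),
$$3e^{-\Gamma(n-t)}\le m(t)\le Q_k^{-1},$$
so $t+L_k\le n$.

Integrating the equation for $x$ over $[t,t+1]$ gives $\psi(z_t)\le6+3\Gamma<\psi_*$. Hence $z_t\in U_1$. If $z_t\in U_j$ with $j<k$, then (17) and (10) give $\psi(z_t)\le Q_j\rho_j<c_{j+1}$, so $z_t\in U_{j+1}$.

By induction $z_t\in U_k$, and (17) gives the bound $Q_km(t)$. By (10), $Q_k\le m(t)^{-1/(k-1)}$. This proves the lemma when $k-1\ge1/\delta$. The finitely many remaining $k$ are absorbed into $C$. ∎

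**Lemma 3.** *For every $\delta>0$ there is $C$ such that, for all $z$ and $n\ge1$:*

*(a) $\operatorname{vol}W_n(z)\le Ce^{\delta n-\Delta\sigma(n)}$.*

*(b) $\|\wedge Df^n(z,s)\|\le Ce^{(H+\delta)n+\Sigma^+\sigma(n)}$ and $J_n(z,s)\le Ce^{Hn}$ for $s\in W_n(z)$.*

*(c) If $W_n(z)\ne\emptyset$, then $\operatorname{dist}(T^tz,K)\le Ce^{-\kappa\sigma(n)/4}$ for some integer $0\le t<n$.*

*Proof.* Fix $r>0$ and $s(0)\in W_n(z)$. Call an integer $t\in[0,n)$ *bad* if $\max(\psi(z_t),|s(t)|)>r$. We claim that the number of bad integers has a bound independent of the orbit and of $n$.

By Lemma 2, there is a constant $\tau$ such that every bad $t$ satisfies $\sigma(t)\le\tau$ or $\sigma(n)-\sigma(t)\le\tau$. The corresponding intervals $[t,t+1]$ lie in two intervals, on each of which $\sigma$ increases by at most $\tau+2$. On each of these two intervals, the equation for $x$ gives $\int p\le6+3a(\tau+2)$.

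On the other hand, $\int_t^{t+1}p$ has a positive lower bound for bad $t$. Indeed, either $\psi(z_t)>r$, or bounded speed keeps $|s|\ge r/2$ for a definite time, and $\phi(r/2)>0$. This proves the claim.

Thus all but boundedly many iterates lie in any prescribed neighborhood of $K\times\{0\}$. By (12), continuity of $Df$ and submultiplicativity, we get the first estimate in (b). In the same way, for integers $t\le n$,
$$\det\frac{\partial s(t)}{\partial s(0)}\ge C^{-1}e^{\sigma(t)\operatorname{tr}\Lambda-\delta n}.\tag{18}$$
The estimate for $J_n$ holds because $|y_n-y_0|\le6$.

Choose an integer $t\in[0,n)$, depending only on $z$ and $n$, with $|\sigma(t)-\theta\sigma(n)|\le2$. Then $m(t)\le Ce^{-\kappa\sigma(n)}$. By Lemma 2, the injective map $s(0)\mapsto s(t)$ sends $W_n(z)$ into a ball of radius $Ce^{-(1-\delta)\kappa\sigma(n)}$. Since $\sigma(n)\le2n$ and $\Delta=c\kappa+\theta\operatorname{tr}\Lambda$, (18) yields (a) after renaming $\delta$.

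For (c), use the same $t$, Lemma 2 with $\delta=1/2$, and $\psi\ge C^{-1}\operatorname{dist}(\cdot,K)^2$. ∎

### 4.2 All other orbits

Let $\mathcal W_n=\{(z,s):s\in W_n(z)\}$.

**Lemma 4.** *Let $\mathcal J_n$ be either $J_n$ or $\|\wedge Df^n\|$. Then*
$$\limsup_{n\to\infty}\frac1n\log\int_M\mathcal J_n\le\max\Big(H-h_0,\ \limsup_{n\to\infty}\frac1n\log\int_{\mathcal W_n}\mathcal J_n\Big).$$

*Proof.* Call $\mathbb T^2\times\{|s|\le1\}$ the *core*. Off $S$, take $x\in(-50,50)$. Outside the core, $\dot x>0$, and $\dot x$ is bounded away from zero off any neighborhood of $S$. Outside the core and within $|x|\le10$, we have $|X-Vw|\le V/100$.

During an excursion from the core back to the core, $x$ increases within $[-1,1]$. The $s$-path of the excursion therefore has length at most $2(\sqrt2+0.01)/0.99<3$. Each of its points is within distance $3/2$ of an endpoint, so it stays in $\{|s|\le3\}$.

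Consider an interpolated orbit on $[0,n]$. Between its first and last visits to the core, it stays in $\{|s|\le3\}$. Outside that time interval, it has only boundedly many iterates outside any given neighborhood of $S$. By (13), $\mathcal J_1=e^{H-h_0}$ and $|\det Df|=1$ on $S$.

Fix $\delta>0$. If the interval is empty or contains no integer, submultiplicativity gives $\mathcal J_n\le Ce^{(H-h_0+\delta)n}$. Otherwise, let $i$ and $i+l$ be its first and last integers. The initial point $u$ then satisfies $f^iu\in\mathcal W_l$ and
$$\mathcal J_n(u)\le Ce^{(H-h_0+\delta)(n-l)}\mathcal J_l(f^iu),\qquad|\det Df^i(u)|\ge C^{-1}e^{-\delta n}.$$
Changing variables by $f^i$ and summing over $i,l$, we get
$$\int_M\mathcal J_n\le C(n+1)e^{2\delta n}\Big(e^{(H-h_0)n}+\sum_{l=0}^ne^{(H-h_0)(n-l)}\int_{\mathcal W_l}\mathcal J_l\Big).$$
Since $\delta$ is arbitrary, the lemma follows. ∎

## 5. Proofs of Theorems B and C(ii)

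Once $O$ is chosen, let $\beta_i:\mathbb T^2\to[0,1]$ be smooth functions, each vanishing near $O$, that increase pointwise to $1_{\mathbb T^2\setminus O}$.

### Proof of Theorem B

Assume $\varepsilon<1$. The list $\lambda$ determines $C_0$. Choose $A$ with $h_0\ge\Delta$, and then $T$ satisfying (14). Apply Lemma 1 with $H'=H-\varepsilon/2$. Since $\nu$ is ergodic with positive entropy, $\nu(O)=0$.

Every invariant measure $\nu'$ satisfies $h_{\nu'}(T)\le(1-\nu'(O))H$. So (9) gives
$$\lim_iP(-\tau\beta_i)\le H-\tau\qquad(0\le\tau\le H).$$
Choose $i$ so large that $\int\beta_i\,d\nu\ge1/2$ and
$$P(-\tau\beta_i)\le H-\tau+\varepsilon/2\quad\text{for }\tau\in\{\Delta,\ \Delta-\Sigma^+\}.$$

Carry out the construction with $\beta=\beta_i/\int\beta_i\,d\nu$. Then $\beta_i\le\beta\le2$, the map $f$ is partially hyperbolic, and the center exponents of $\mu$ are exactly $\lambda$. Lemma 3(a,b), Lemma 4 and (8) give
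$$\overline v_{E^u}(f)\le\max\big(H-h_0,P(-\Delta\beta)\big)\le H-\Delta+\varepsilon/2,$$
$$\overline v(f)\le\max\big(H-h_0,P(-(\Delta-\Sigma^+)\beta)\big)\le H-\Delta+\Sigma^++\varepsilon/2.$$
Since $h_\mu(f)>H-\varepsilon/2$, both assertions follow. ∎

### Proof of Theorem C(ii)

Take $T=A$ with $H=h_0>1$, and apply Lemma 1 with $H'=1$. By (9), $P(-i\beta_i)\to0$. Fix $i$ with $P(-i\beta_i)<\varepsilon/2$, and put $\beta=\beta_i$ and $\alpha=\varepsilon/(2i)$. Markov's inequality and (8) give
$$\operatorname{area}\{z:\sigma(n)\le\alpha n\}\le Ce^{-(H-\varepsilon)n}.\tag{19}$$

With $\gamma$ from Lemma 1, choose $a$ so that $\gamma a\alpha/8\ge H$. Carry out the construction with $\lambda=(a,-a)$. Then $\dim M=4$, $\Delta=\Sigma^+=a$ and $\kappa=a/2$. Lemmas 2–4 apply, since they do not use (14).

By Lemma 3(c), Lemma 1 and invariance of area,
$$\operatorname{area}\{z:\sigma(n)>\alpha n,\ W_n(z)\ne\emptyset\}\le Cne^{-\gamma a\alpha n/8}\le Cne^{-Hn}.\tag{20}$$
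By Lemma 3(a,b), for every $z$ and every $\delta>0$,
$$\int_{W_n(z)}\|\wedge Df^n\|\,ds\le Ce^{(H+2\delta)n}.$$
Together with (19) and (20), this shows that $\int_{\mathcal W_n}\|\wedge Df^n\|$ has exponential growth rate at most $\varepsilon$.

Since $H-h_0=0$, Lemma 4 gives $\overline v(f)\le\varepsilon$. Also $h_{\rm top}(f)\ge h_\nu(T)>1$. For $d>4$, take the product with the identity of $\mathbb T^{d-4}$, which changes neither quantity. ∎

## 6. Proof of Theorem C(i)

Let $M$ be a surface, $x\in M$ and $n\ge1$. Identify each $T_{f^jx}M$ isometrically with $\mathbb R^2$. As in Section 2, cut off the nonlinear part of $\exp_{f^{j+1}x}^{-1}\circ f\circ\exp_{f^jx}$. For all small $r$, independently of $x$ and $j$, this extends its restriction to $[-r,r]^2$ to a $C^1$ diffeomorphism $G_j$ of $\mathbb R^2$ fixing $0$.

Put $u_j=G_{j-1}\circ\dots\circ G_0$ for $0\le j\le n$. Let $g_1,\dots,g_{2n+2}$ be all the coordinate functions of these maps. Set $F=\max_p|g_p|$ and $\Omega=\{F<r\}$. Then $\exp_x\Omega\subset B_n(x,2r)$.

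We claim that
$$\sum_{p,q}\int_\Omega|dg_p\wedge dg_q|\ge r^2/2.\tag{21}$$

Fix $0<\tau'<\tau<r$. The set $\{F\ge\tau\}$ is connected, because it is the union of the connected sets $u_j^{-1}\{|\cdot|_\infty\ge\tau\}$, each of which has bounded complement.

Let $W$ be the component of $0$ in the bounded open set $\{F<\tau\}$. The closure of every other component meets $\{F\ge\tau\}$, so $\mathbb R^2\setminus W$ is connected. The plane is unicoherent: two closed connected sets covering it have connected intersection. Hence $\partial W=\overline W\cap(\mathbb R^2\setminus W)$ is connected.

On $\partial W$ we have $F=\tau$, so some $|g_q|$ takes the value $\tau$ there. The set $\{g_q=0\}$ is connected, unbounded and contains $0$, so it also meets $\partial W$. Consequently $|g_q|=\tau'$ at some point of $\partial W$. At that point $|g_p|=\tau$ for some $p$.

The images of $\Omega$ under the maps $(|g_p|,|g_q|)$ therefore cover the triangle $\{0<\tau'<\tau<r\}$. The area formula gives (21).

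Suppose $g_p,g_q$ are coordinates of $u_i,u_j$ with $i\le j$. Changing variables by $u_i$ gives
$$\int_\Omega|dg_p\wedge dg_q|\le\int_{u_i\Omega}\|D(u_j\circ u_i^{-1})\|\le C\int_{f^iB_n(x,2r)}\|Df^{j-i}\|,$$
with $C$ independent of $x$ and $n$.

Let $Z$ be an $(n,4r)$-separated set. For each $i$, the sets $f^iB_n(x,2r)$, $x\in Z$, are disjoint. Summing (21) over $Z$ yields
$$\#Z\le Cr^{-2}(n+1)^2\max_{0\le k\le n}\int_M\|Df^k\|.$$
Since $\overline v(f)\ge0$, the right side has exponential growth rate at most $\overline v(f)$. Letting $r\to0$ proves (1). ∎
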